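\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\dd}{\hbox{-}}
\newcounter{clm}
\newcommand{\clm}[1]{\par\medskip\refstepcounter{clm}\noindent(\theclm) \emph{#1}\par\medskip}

\title{Suns in triangle-free graphs of chromatic number five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{$t$-sun} is a cycle of length $t$ with one pendant vertex attached to each of its vertices, and a \emph{$4$-sunspot} is a $4$-sun with one pendant vertex removed. Hajebi and Spirkl proved that triangle-free graphs with no induced $4$-sunspot and no induced $t$-sun with $t\geq \ell$ have bounded chromatic number, and obtained the bound $47$ for $\ell\in\{5,6\}$. We prove the bound $2\ell-6$ for all $\ell\geq 5$. For $\ell=5$ this is $4$, which is within one of best possible. We also show that it suffices to exclude the $t$-suns with $t$ odd: the bound is then still $4$ for $\ell=5$, and is $O(\ell\log \ell)$ in general. The main step is that every triangle-free graph with no induced $4$-sunspot has an induced subgraph of girth at least five with the same chromatic number.
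\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple, and logarithms are to base $2$. We identify an induced subgraph with its vertex set. For a graph $G$, we write $\chi(G)$ for its chromatic number, $\omega(G)$ for its clique number, and $N(v)$ for the set of neighbors of a vertex $v$. A \emph{hole} is an induced cycle of length at least four. We say that $G$ is \emph{$F$-free} if it has no induced subgraph isomorphic to $F$, and that $G$ is \emph{critical} if deleting any vertex lowers its chromatic number.

For $t\geq 4$, a \emph{$t$-sun} consists of a cycle of length $t$ together with $t$ vertices of degree one, one attached to each vertex of the cycle. Deleting one vertex of degree one from a $4$-sun gives a \emph{$4$-sunspot}. Trotignon \cite{barbados} asked whether triangle-free graphs with no induced sun have bounded chromatic number. Hajebi and Spirkl proved this with the $4$-sunspot excluded in place of the $4$-sun, even when suns of bounded length are allowed:

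\begin{theorem}[Hajebi and Spirkl \cite{HS}]\label{thm:HS}
For every integer $\ell\geq 5$, there is a constant $c(\ell)$ such that $\chi(G)\leq c(\ell)$ whenever $G$ is triangle-free, $4$-sunspot-free, and $t$-sun-free for all $t\geq \ell$. One may take $c(5)=c(6)=47$.
\end{theorem}

For larger $\ell$, their constant is inherited from the theorem of Chudnovsky, Scott and Seymour on long holes \cite{CSS}, and is not made explicit. We keep the assumption on the $4$-sunspot and improve Theorem~\ref{thm:HS} in two other respects: the bound, and the set of suns that must be excluded. In the first case, $47$ becomes $4$, and the even suns play no role:

\begin{theorem}\label{thm:four}
Every triangle-free graph of chromatic number at least $5$ has an induced subgraph that is a $4$-sunspot or a $t$-sun for some odd $t\geq 5$.
\end{theorem}

Our main result treats every $\ell$. In particular, it replaces $c(6)=47$ by $6$.

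\begin{theorem}\label{thm:main}
Let $\ell\geq 5$ be an integer and let $G$ be a triangle-free $4$-sunspot-free graph.
\begin{enumerate}[\rm (a)]
\item If $G$ is $t$-sun-free for all $t\geq \ell$, then $\chi(G)\leq 2\ell-6$.
\item If $G$ is $t$-sun-free for all odd $t\geq \ell$, then $\chi(G)\leq 50\,\ell\log\ell$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{sec:end}. They rest on an exact result that makes no reference to long suns:

\begin{theorem}\label{thm:girth}
Every critical triangle-free graph with a $4$-cycle has an induced $4$-sunspot. Consequently, every triangle-free $4$-sunspot-free graph has an induced subgraph of girth at least five with the same chromatic number.
\end{theorem}

For comparison, the corresponding step in \cite{HS} gives up half of the chromatic number, and eliminates the $4$-cycles that share an edge with a hole of length at least six. Theorem~\ref{thm:girth} eliminates all $4$-cycles at no cost. It becomes false if ``$4$-sunspot'' is replaced by ``$4$-sun,'' as the Gr\"otzsch graph shows.

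Let us say how far our bounds are from optimal. Spencer \cite{spencer} proved that there are graphs of girth at least five with $\Omega((\ell/\log\ell)^{3/2})$ vertices and no stable set of size $\ell$. These graphs are $t$-sun-free for all $t\geq\ell$, so the bounds in Theorem~\ref{thm:main} cannot be smaller than $\Omega(\ell^{1/2}/\log^{3/2}\ell)$. For $\ell=5$, the $5$-cycle shows that the best bound is $3$ or $4$. We have not been able to decide which. By Theorem~\ref{thm:girth}, the question is equivalent to the following:

\begin{problem}
Is every graph of girth at least five with no induced sun $3$-colorable?
\end{problem}

As in \cite{HS}, there is a consequence for graphs with triangles. A \emph{bull} is a triangle with pendant vertices attached to two of its vertices, one to each. Hajebi \cite{bull} proved that if $G$ is bull-free and all its triangle-free induced subgraphs are $k$-colorable, then $\chi(G)\leq\omega(G)^{4\log k+13}$. So Theorem~\ref{thm:four} gives the next statement, which appears in \cite{HS} with exponent $37$ and with all $t\geq5$ excluded.

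\begin{corollary}
If $G$ is bull-free, $4$-sunspot-free, and $t$-sun-free for all odd $t\geq 5$, then $\chi(G)\leq\omega(G)^{21}$.
\end{corollary}

\section{Squares}\label{sec:squares}

Two disjoint sets of vertices are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. For vertices $u,v$, let $P(u,v)=N(u)\setminus N(v)$. Following \cite{HS}, a graph is \emph{liberal} if $P(u,v)\neq\varnothing$ for all distinct non-adjacent $u,v$. We call a graph \emph{tame} if it is connected, non-bipartite, liberal, triangle-free and $4$-sunspot-free.

A \emph{square} is a cycle of length four, and its \emph{diagonals} are its two pairs of opposite vertices. For a square $x_1\dd x_2\dd x_3\dd x_4\dd x_1$ in a tame graph, we always write $Y_i=P(x_i,x_{i+2})$, with indices modulo $4$. As there are no triangles, the square is induced, and $Y_i$ is the set of vertices whose only neighbor in the square is $x_i$. So $Y_1,\ldots,Y_4$ are pairwise disjoint, non-empty and stable. Three pairwise non-adjacent vertices from three different sets $Y_i$ would form an induced $4$-sunspot with the square; every $4$-sunspot below is found in this way. The square is
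\begin{itemize}
\item \emph{aligned} if, for some $i$, the set $Y_i$ is complete to $Y_{i+1}$ and $Y_{i+2}$ is complete to $Y_{i+3}$; and
\item \emph{twisted} if $Y_1$ is complete to $Y_3$ and $Y_2$ is complete to $Y_4$.
\end{itemize}
In an aligned square, each $Y_j$ is complete to $Y_{j-1}$ or to $Y_{j+1}$.

This section is devoted to the following result.

\begin{theorem}\label{thm:squares}
Let $G$ be a tame graph.
\begin{enumerate}[\rm (a)]
\item If a square of $G$ is not aligned, then it is twisted. Moreover, for each of its diagonals $\{u,v\}$, the vertices $u,v$ have exactly two common neighbors, and at least one of $u,v$ has degree three.
\item If $G$ has a square and all its squares are aligned, then $\chi(G)\leq3$.
\end{enumerate}
\end{theorem}

We use four lemmas. The first is where non-bipartiteness enters.

\begin{lemma}\label{lem:hexagon}
In a tame graph, no vertex has three neighbors in a hole of length six.
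\end{lemma}

\begin{proof}
Suppose that $z_0$ has three neighbors in a hole $a_1\dd z_3\dd a_2\dd z_1\dd a_3\dd z_2\dd a_1$ of a tame graph $G$. We may assume that these neighbors are $a_1,a_2,a_3$. Then $Z=\{z_0,z_1,z_2,z_3\}$ is stable, and $a_i$ is adjacent to $z_j$ exactly when $i\neq j$. Let $A$ be the set of vertices with a neighbor in $Z$, and write $T(a)=N(a)\cap Z$ for $a\in A$.

\clm{\label{c:A}We have $|T(a)|\geq2$ for all $a\in A$, and $A$ is stable.}

If $T(a)$ is $\{z_0\}$ or $\{z_1\}$, then the square $z_0\dd a_2\dd z_1\dd a_3\dd z_0$ forms a $4$-sunspot with $a,z_2,z_3$. The first assertion follows by symmetry. If $a,a'\in A$ are adjacent, then $T(a)\cap T(a')=\varnothing$, so we may assume that $T(a)=\{z_0,z_1\}$ and $T(a')=\{z_2,z_3\}$. Then the square $a'\dd z_2\dd a_1\dd z_3\dd a'$ forms a $4$-sunspot with $a,a_2,a_3$, because $a,a_1,a_2,a_3$ all lie in the stable set $N(z_0)$. This proves \eqref{c:A}.
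\medskip

Let $B$ be the set of vertices with a neighbor in $A$; it is disjoint from $A$. If all neighbors of vertices in $B$ were in $A$, then $(A,B)$ would be a bipartition of the connected graph $G$. So some $x\in B$ has a neighbor $x'\notin A$. Note that $x\notin Z$. Say that two sets \emph{cross} if they intersect and neither contains the other.

\clm{\label{c:x}Let $a\in N(x)\cap A$. There is no $a'\in N(x)\cap A$ such that $T(a)$ and $T(a')$ cross. Also, if distinct $z,z'\in T(a)$ have a common neighbor that is not adjacent to $x$, then $x$ is complete to $P(z,z')$ or to $P(z',z)$.}

If $T(a)$ and $T(a')$ cross and $z\in T(a)\cap T(a')$, then the square $x\dd a\dd z\dd a'\dd x$ forms a $4$-sunspot with $x'$, a vertex of $T(a)\setminus T(a')$ and a vertex of $T(a')\setminus T(a)$. For the second assertion, let $b$ be the common neighbor. If $x$ has non-neighbors in both $P(z,z')$ and $P(z',z)$, then these are non-adjacent by \eqref{c:A}, and together with $x$ and the square $a\dd z\dd b\dd z'\dd a$ they form a $4$-sunspot. This proves \eqref{c:x}.
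\medskip

For $i\in\{1,2,3\}$, choose $w_i\in P(z_i,z_0)$. By \eqref{c:x}, at most one of $a_1,a_2,a_3$ is adjacent to $x$. Suppose that one is, say $a_1$. The vertices $z_0,z_2\in T(a_1)$ have the common neighbor $a_3$, and $a_2\in P(z_0,z_2)$; so $x$ is complete to $P(z_2,z_0)$ by \eqref{c:x}. Similarly, $x$ is complete to $P(z_3,z_0)$. By \eqref{c:A}, one of these two sets contains $w_1$. Thus $x$ is adjacent to $w_1$, and $T(w_1)$ crosses $T(a_1)$, contrary to \eqref{c:x}.

Hence $x$ is adjacent to none of $a_1,a_2,a_3$. Any two vertices of $Z$ have a common neighbor among these three, and $a_j\in P(z_i,z_j)$ whenever $j\notin\{0,i\}$. So by \eqref{c:x}, no neighbor of $x$ is adjacent to two of $z_1,z_2,z_3$. It follows from \eqref{c:A} that $x$ is adjacent to no $w_i$, and that a neighbor $a\in A$ of $x$ satisfies $T(a)=\{z_0,z_i\}$ for some $i\neq0$. Since $a_i\in P(z_0,z_i)$ and $w_i\in P(z_i,z_0)$, this again contradicts \eqref{c:x}.
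\end{proof}

\begin{lemma}\label{lem:two}
For every square of a tame graph, no vertex of $Y_i$ has neighbors in both $Y_{i-1}$ and $Y_{i+1}$. Moreover, the square is aligned or twisted.
\end{lemma}

\begin{proof}
If $y_2\in Y_2$ is adjacent to $y_1\in Y_1$ and $y_3\in Y_3$, then $x_2$ has three neighbors in the hole $x_1\dd y_1\dd y_2\dd y_3\dd x_3\dd x_4\dd x_1$. So the first assertion follows from Lemma~\ref{lem:hexagon}.

Assume that the square is not twisted; say $y_1\in Y_1$ and $y_3\in Y_3$ are non-adjacent. As there is no $4$-sunspot, every vertex of $Y_2\cup Y_4$ is adjacent to $y_1$ or $y_3$. By symmetry, we may assume that $y_1$ has a neighbor in $Y_2$. We now apply the first assertion repeatedly. The vertex $y_1$ is anticomplete to $Y_4$, so $y_3$ is complete to $Y_4$. Hence $y_3$ is anticomplete to $Y_2$, so $y_1$ is complete to $Y_2$. It follows that $Y_4$ is anticomplete to $Y_1$, and $Y_2$ is anticomplete to $Y_3$.

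Suppose that $y_1'\in Y_1$ and $y_2\in Y_2$ are non-adjacent, and let $y_4\in Y_4$. Since $\{y_1',y_2,y_4\}$ is not stable, $y_2y_4$ is an edge. Then the square $x_1\dd x_2\dd y_2\dd y_1\dd x_1$ forms a $4$-sunspot with $y_1',x_3,y_4$. Thus $Y_1$ is complete to $Y_2$. In the same way $Y_3$ is complete to $Y_4$, and the square is aligned.
\end{proof}

Three pairwise non-adjacent vertices are \emph{scattered} if each of them has a neighbor that is adjacent to neither of the other two.

\begin{lemma}\label{lem:scattered}
In a tame graph, three scattered vertices have at most one common neighbor.
\end{lemma}

\begin{proof}
Suppose that $b_1,b_2,b_3$ have two common neighbors $u,v$, and that $r_i$ is adjacent to $b_j$ exactly when $i=j$. For $i\neq j$, let $C_{ij}$ be the square $u\dd b_i\dd v\dd b_j\dd u$. As there are no triangles, we may assume that $r_1,r_2$ are non-adjacent. Then $C_{12}$ is not twisted, so it is aligned by Lemma~\ref{lem:two}. Exchanging $u$ and $v$ if necessary, $r_1$ is complete to $P(u,v)$ and $r_2$ is complete to $P(v,u)$.

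By the first assertion of Lemma~\ref{lem:two} for $C_{13}$ and $C_{23}$, the vertex $r_3$ is anticomplete to $P(u,v)\cup P(v,u)$. So $C_{13}$ is not aligned, and hence it is twisted. Let $p\in P(u,v)$ and $q\in P(v,u)$; then $pq$ and $r_1r_3$ are edges. Now the square $u\dd p\dd r_1\dd b_1\dd u$ forms a $4$-sunspot with $b_2,q,r_3$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:diagonal}
Let $\{u,v\}$ be a diagonal of a square in a tame graph.
\begin{enumerate}[\rm (a)]
\item If $P(u,v)$ is complete to $P(v,u)$, then one of these sets has only one vertex.
\item If $u,v$ have at least three common neighbors, then the square is aligned.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), suppose that both sets have at least two vertices, and let $q,q'\in P(v,u)$ be distinct. Every neighbor of $u$ is adjacent to both of $q,q'$ if it lies in $P(u,v)$, and to neither if it lies in $N(v)$. Hence a vertex from each of $N(u)\cap N(v)$, $P(q,q')$ and $P(q',q)$ shows that $u,q,q'$ are scattered. All vertices of $P(u,v)$ are common neighbors of $u,q,q'$, contrary to Lemma~\ref{lem:scattered}.

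For (b), let $b_1,b_2,b_3$ be any three common neighbors of $u,v$. We show that all three squares $C_{ij}=u\dd b_i\dd v\dd b_j\dd u$ are aligned. By Lemma~\ref{lem:scattered}, we may assume that $N(b_2)\subseteq N(b_1)\cup N(b_3)$. Choose $r\in P(b_2,b_3)\subseteq N(b_1)$ and $r'\in P(b_2,b_1)\subseteq N(b_3)$. If a vertex $s$ were adjacent to $b_1,b_3$ and not to $b_2$, then $u$ would have three neighbors in the hole $b_1\dd r\dd b_2\dd r'\dd b_3\dd s\dd b_1$, contrary to Lemma~\ref{lem:hexagon}. So $N(b_1)\cap N(b_3)\subseteq N(b_2)$, and we have the disjoint unions
\[
P(b_1,b_3)=P(b_1,b_2)\cup P(b_2,b_3),\qquad P(b_3,b_1)=P(b_2,b_1)\cup P(b_3,b_2).
\]
In particular, both sets have at least two vertices. By (a), $C_{13}$ is not twisted, and so it is aligned. The two displayed equations now show that $C_{12}$ and $C_{23}$ are aligned as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
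Part (a) is immediate from Lemmas~\ref{lem:two} and~\ref{lem:diagonal}. For (b), assume that $G$ has a square and that all its squares are aligned.

\clm{\label{c:spread}Every vertex of $G$ lies in a square.}

Let $x_1\dd x_2\dd x_3\dd x_4\dd x_1$ be a square and let $y$ be a neighbor of $x_1$ outside it. If $y$ is adjacent to $x_3$, then $y$ lies in a square. Otherwise $y\in Y_1$, so $y$ has a neighbor in $Y_2\cup Y_4$, and again $y$ lies in a square. Since $G$ is connected, this proves \eqref{c:spread}.

\clm{\label{c:beta}No vertex has three scattered neighbors.}

Suppose that $a,b,c\in N(h)$ are scattered. Assume first that two of them, say $a,b$, have a common neighbor $d\neq h$. By Lemma~\ref{lem:scattered}, we have $c\in P(h,d)$. As the square $h\dd a\dd d\dd b\dd h$ is aligned, $c$ is complete to $P(a,b)$ or to $P(b,a)$. This is impossible because $a,b,c$ are scattered. So no two of $a,b,c$ have a common neighbor other than $h$. By \eqref{c:spread}, there is a square $h\dd g\dd d\dd g'\dd h$. At most one of $a,b,c$ is adjacent to $d$, so two of them lie in $P(h,d)$. The square is aligned, so these two have a common neighbor in $P(g,g')\cup P(g',g)$. This set does not contain $h$, and the contradiction proves \eqref{c:beta}.

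\clm{\label{c:dom}If $H$ is an odd hole, then every vertex of $G$ has a neighbor in $H$.}

Otherwise, since $G$ is connected, there are adjacent vertices $x,x'\notin H$ such that $x$ has a neighbor in $H$ and $x'$ has none. Let $h_1,\ldots,h_5$ be consecutive vertices of $H$ with $x$ adjacent to $h_3$. By \eqref{c:beta}, the vertices $h_2,x,h_4$ are not scattered, so $x$ is adjacent to $h_1$ or $h_5$. After shifting the labels along $H$, we may therefore assume that $x$ is adjacent to $h_2$ and $h_4$. The square $h_2\dd h_3\dd h_4\dd x\dd h_2$ is aligned, and we have $x'\in P(x,h_3)$, $h_1\in P(h_2,h_4)$ and $h_5\in P(h_4,h_2)$. So $x'$ is adjacent to $h_1$ or $h_5$, a contradiction. This proves \eqref{c:dom}.
\medskip

Let $v$ be any vertex. By \eqref{c:dom}, the stable set $N(v)$ meets every odd hole. As $G$ is triangle-free, $G\setminus N(v)$ is bipartite, and so $\chi(G)\leq3$.
\end{proof}

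\section{Twists}\label{sec:twists}

To obtain Theorem~\ref{thm:girth}, it remains to deal with the squares that are twisted and not aligned. Here we prove that critical graphs have none:

\begin{theorem}\label{thm:twists}
Let $G$ be a critical triangle-free $4$-sunspot-free graph with $\chi(G)\geq4$. Then $G$ is tame and all its squares are aligned.
\end{theorem}

We need some standard facts.

\begin{observation}\label{obs:critical}
A critical graph $G$ is connected and liberal, and has minimum degree at least $\chi(G)-1$. If $\chi(G)\geq4$, then every even hole contains a vertex of degree at least four.
\end{observation}

Indeed, if $N(u)\subseteq N(v)$, then a coloring of $G\setminus\{u\}$ extends to $G$ by giving $u$ the color of $v$. If all vertices of an even hole $H$ have degree three, then a coloring of $G\setminus H$ with at least three colors extends to $G$, because even cycles are $2$-choosable.

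\begin{proof}[Proof of Theorem~\ref{thm:twists}]
By Observation~\ref{obs:critical}, $G$ is tame. Call a square \emph{bad} if it is not aligned, and suppose that there is a bad square. We use Theorem~\ref{thm:squares}(a) throughout. In the two claims below, $C=x_1\dd x_2\dd x_3\dd x_4\dd x_1$ is an arbitrary bad square. Thus $C$ is twisted, and $N(x_i)=Y_i\cup\{x_{i-1},x_{i+1}\}$ for all $i$.

\clm{\label{c:link}If $x_1$ has degree at least four, then it has degree exactly four, $Y_3$ consists of a single vertex $y_3$, we have $N(y_3)=Y_1\cup\{x_3\}$, and $Y_1\cup\{x_1,y_3\}$ is a bad square. In particular, $x_3$ and $y_3$ have degree three.}

The vertex $x_3$ has degree three, so $Y_3=\{y_3\}$ for some $y_3$. Let $y_1,y_1'\in Y_1$ be distinct. Then $C'=x_1\dd y_1\dd y_3\dd y_1'\dd x_1$ is a square, and $x_2,x_4\in P(x_1,y_3)$. If $C'$ were aligned, then $x_2,x_4$ would have a common neighbor adjacent to exactly one of $y_1,y_1'$. But their only common neighbors are $x_1$, which is adjacent to both, and $x_3$, which is adjacent to neither. So $C'$ is bad. Hence $x_1,y_3$ have only two common neighbors, and $y_3$ has degree three. This proves \eqref{c:link}.

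\clm{\label{c:edge}No other square shares an edge with $C$.}

Suppose that another square contains the edge $x_1x_2$. It must have the form $C^*=x_1\dd x_2\dd y_2\dd y_1\dd x_1$ with $y_1\in Y_1$ and $y_2\in Y_2$. If $x_3$ had degree at least four, then \eqref{c:link} would give $N(y_1)=Y_3\cup\{x_1\}$, although $y_2\in N(y_1)$. So $x_3$ has degree three, and so does $x_4$ by symmetry. Write $Y_3=\{y_3\}$ and $Y_4=\{y_4\}$. By Observation~\ref{obs:critical} and symmetry, we may assume that $x_1$ has degree at least four. By \eqref{c:link}, we have $Y_1=\{y_1,y_1'\}$ for some $y_1'$, and $N(y_3)=\{y_1,y_1',x_3\}$. Also, $Y_1$ is a diagonal of a bad square, so $x_1,y_3$ are the only common neighbors of $y_1,y_1'$. Hence $y_2$ is not adjacent to $y_1'$.

Now $y_1',x_4\in P(x_1,y_2)$. The vertex $y_1'$ is not adjacent to $x_3\in P(x_2,y_1)$, and $x_4$ is not adjacent to $y_3\in P(y_1,x_2)$. Therefore $C^*$ is bad. Since $y_4\in P(y_2,x_1)$, applying \eqref{c:link} to $C^*$ shows that $y_2$ and $y_4$ have degree three. Since $C^*$ is twisted, $P(y_1,x_2)\subseteq N(x_3)=\{x_2,x_4,y_3\}$. So $P(y_1,x_2)=\{y_3\}$, and $y_1$ has degree three. Thus all vertices of the hole $x_3\dd y_3\dd y_1\dd y_2\dd y_4\dd x_4\dd x_3$ have degree three, contrary to Observation~\ref{obs:critical}. This proves \eqref{c:edge}.
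\medskip

By \eqref{c:link} and \eqref{c:edge}, a vertex of a bad square either has degree three and lies in exactly one bad square, or has degree four and lies in exactly two. Call a vertex of the second kind a \emph{joint}. Form a multigraph whose vertices are the bad squares, with one edge for each joint, joining the two bad squares that contain it. Each diagonal of a bad square contains at most one joint, so this multigraph has maximum degree at most two. Take one of its components and orient it as a directed path or a directed cycle. Let $K\subseteq V(G)$ be the union of the squares in this component.

In each of these squares, \emph{mark} one diagonal as follows. If the square has an entering edge, mark the diagonal containing the corresponding joint. Otherwise, mark a diagonal containing no joint; this happens for at most one square. In either case, the marked diagonal does not contain the joint corresponding to a leaving edge. So the marked diagonals are pairwise disjoint, and every joint in $K$ lies in one of them.

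Color $G\setminus K$ with $\chi(G)-1\geq3$ colors. We extend this coloring to the marked diagonals one at a time, giving the two vertices of each the same color. If some marked diagonal contains no joint, we start with it. Its vertices have only two neighbors in total outside its square, so a color is available.

Every other marked diagonal has the form $\{x_1,x_3\}$, with notation as in \eqref{c:link}, and the set of its neighbors is $\{x_2,x_4,y_3\}\cup Y_1$. The other bad square containing the joint $x_1$ is $Y_1\cup\{x_1,y_3\}$, and its marked diagonal is $Y_1$. So at most one color appears on $Y_1$, and $y_3$ is uncolored. One of $x_2,x_4$ has degree three, and it is uncolored too. Thus at most two colors are forbidden, and again a color is available.

Finally, each remaining vertex of $K$ has degree three and is adjacent to both vertices of a marked diagonal. So these vertices can be colored greedily. We have colored $G$ with $\chi(G)-1$ colors, a contradiction.
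\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Let $G$ be critical, triangle-free and $4$-sunspot-free. If $\chi(G)\leq3$, then $G$ has at most two vertices or is an odd cycle, so it has no square. If $\chi(G)\geq4$, then $G$ has no square by Theorems~\ref{thm:twists} and~\ref{thm:squares}(b). The second assertion follows because every graph has a critical induced subgraph with the same chromatic number.
\end{proof}

\section{Rays}\label{sec:rays}

Let $G$ be a graph of girth at least five, so that distinct vertices have at most one common neighbor. Let $H$ be a hole in $G$. A \emph{ray at $h\in H$} is a vertex outside $H$ whose only neighbor in $H$ is $h$. We denote the set of rays at $h$ by $R(h)$. For distinct $h,h'\in H$, the edges between $R(h)$ and $R(h')$ form a matching. We say that $h,h'$ \emph{conflict} if this matching is non-empty. In that case $h,h'$ are non-adjacent, and each of the two paths of $H$ between them extends to a hole with three more edges. We say that $H$ \emph{extends to a sun} if some stable set contains a ray at every vertex of $H$; then $G$ has an induced $|H|$-sun.

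The result of this section is as follows. The idea of working with a shortest long hole comes from \cite{HS}.

\begin{theorem}\label{thm:rays}
Let $G$ be a graph of girth at least five.
\begin{enumerate}[\rm (a)]
\item If $G$ is critical and $\chi(G)\geq5$, then some shortest odd cycle of $G$ extends to a sun.
\item If $\ell\geq6$ and $G$ has minimum degree at least $2\ell-6$, then every shortest hole of length at least $\ell$ extends to a sun.
\item If $\ell\geq5$ and $G$ has minimum degree at least $4\ell$, then every shortest odd hole of length at least $\ell$ extends to a sun.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rays}{\rm (a)}]
Suppose that no shortest odd cycle extends to a sun. Let $H$ be any shortest odd cycle, and let $g$ be its length. Then $H$ is a hole. No vertex outside $H$ has two neighbors in $H$: they would divide $H$ into two paths of length at least three, and the odd one would give a shorter odd cycle. Hence $|R(h)|=\deg(h)-2\geq2$ for all $h\in H$.

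If $h,h'$ conflict, then the even path of $H$ between them has length at least $g-3$, so the odd one has length exactly three. Join two vertices of $H$ when they are the ends of a three-edge path of $H$. The resulting graph is a cycle of length $g$ or a disjoint union of three cycles of length $g/3$. For one of these cycles $z_1\dd\cdots\dd z_n\dd z_1$, no stable set meets all of $R(z_1),\ldots,R(z_n)$. Note that $n$ is odd.

Starting from any $x_1\in R(z_1)$, we can choose $x_i\in R(z_i)$ non-adjacent to $x_{i-1}$ for $i=2,\ldots,n-1$. Every vertex of $R(z_n)$ is then adjacent to $x_1$ or $x_{n-1}$. So $|R(z_n)|=2$, and $x_1$ has a neighbor in $R(z_n)$. By symmetry, all the sets $R(z_i)$ have size two, and cyclically consecutive ones are joined by perfect matchings. Their union therefore induces one cycle of length $2n$ or two cycles of length $n$. In the first case, as $n$ is odd, alternate vertices of the cycle form a stable set meeting every $R(z_i)$. So the second case holds, and $n=g$ by the minimality of $g$.

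We have shown that every vertex in a shortest odd cycle has degree four, and that all its neighbors lie in shortest odd cycles. Since $G$ is connected, it is $4$-regular. Now Brooks' theorem \cite{brooks} gives $\chi(G)\leq4$, a contradiction.
\end{proof}

For the second part we use the version of Brooks' theorem for correspondence coloring.

\begin{theorem}[Bernshteyn, Kostochka and Pron \cite{BKP}]\label{thm:DP}
Let $\Gamma$ be a connected graph of maximum degree $\Delta\geq3$ that is not complete. Let $(R(h):h\in V(\Gamma))$ be pairwise disjoint stable sets in another graph, each of size at least $\Delta$. Assume that the edges between any two sets $R(h),R(h')$ form a matching, which is empty unless $hh'\in E(\Gamma)$. Then some stable set meets every $R(h)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rays}{\rm (b)}]
Let $H=h_0\dd\cdots\dd h_{t-1}\dd h_0$ be a shortest hole of length at least $\ell$, with indices modulo $t$. Suppose that $x\notin H$ is a neighbor of $h_0$ and is not a ray. Let $m\geq1$ be least such that $x$ is adjacent to $h_m$. Then $3\leq m\leq t-3$, and $x\dd h_0\dd\cdots\dd h_m\dd x$ is a hole shorter than $H$. So $m\leq\ell-3$. Different vertices $x$ give different values of $m$, so there are at most $\ell-5$ of them. The same applies at every vertex $h$ of $H$, and hence
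\[
|R(h)|\geq(2\ell-6)-2-(\ell-5)=\ell-3.
\]

If $h_i$ and $h_{i+m}$ conflict, where $2\leq m\leq t-2$, then $G$ has a hole of length $m+3$. By the choice of $H$, the number $m$ belongs to
\[
M=\{2,\ldots,\ell-4\}\cup\{t-3,t-2\}.
\]
Let $\Gamma$ be the graph on $V(H)$ in which $h_i$ and $h_{i+m}$ are adjacent when both $m$ and $t-m$ lie in $M$. All conflicting pairs are edges of $\Gamma$, and $\Gamma$ is regular of degree at most $|M|=\ell-3$. If the degree is less than $\ell-3$, then pairwise non-adjacent rays can be chosen greedily. Otherwise, every $h_i$ is adjacent in $\Gamma$ to $h_{i-2}$ and $h_{i-3}$, so $\Gamma$ is connected. It is not complete, and so Theorem~\ref{thm:DP} applies.
\end{proof}

In the third part, a vertex outside the hole may have neighbors far apart on it. Such vertices were studied for algorithmic purposes by Chudnovsky, Scott and Seymour \cite{detect}, also by considering the parity of the gaps between their neighbors.

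\begin{proof}[Proof of Theorem~\ref{thm:rays}{\rm (c)}]
Let $H=h_0\dd\cdots\dd h_{t-1}\dd h_0$ be a shortest odd hole of length at least $\ell$, and put $h_t=h_0$. For $x\in N(h_0)\setminus H$, let $J(x)$ be the set of all $j\in\{1,\ldots,t-1\}$ such that $x$ is adjacent to $h_j$. These sets are pairwise disjoint.

\clm{\label{c:far}Fewer than $\ell$ vertices $x\in N(h_0)\setminus H$ satisfy $\varnothing\neq J(x)\subseteq\{\ell,\ldots,t-\ell\}$.}

Suppose that $X$ is a set of $\ell$ such vertices. If $x\in X$, and $i<j$ are consecutive members of $J(x)\cup\{0,t\}$ with $j-i\geq\ell$, then the hole $x\dd h_i\dd\cdots\dd h_j\dd x$ has length at least $\ell$ and less than $t$. So $j-i$ is even.

A \emph{window} is a minimal interval $[a,b]$ of integers that meets $J(x)$ for all $x\in X$. For a window $[a,b]$, we have $b-a\geq\ell-1$, and there are distinct $x,x'\in X$ with $J(x)\cap[a,b]=\{a\}$ and $J(x')\cap[a,b]=\{b\}$. Then $h_0\dd x\dd h_a\dd\cdots\dd h_b\dd x'\dd h_0$ is a hole of length at least $\ell$ and less than $t$. Thus the two ends of a window have the same parity.

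The number $\max_{x\in X}\min J(x)$ is even and is the right end of a window. So we can choose a window $[a,b]$ with even ends and with $b$ as large as possible. Let $x\in X$ satisfy $J(x)\cap[a,b]=\{a\}$, and let $b'$ be the member of $J(x)\cup\{t\}$ that follows $a$. Then $b'>b$, so $b'-a\geq\ell$, and hence $b'$ is even. In particular $b'\neq t$. The interval $[a+1,b']$ meets all the sets $J(x')$ with $x'\in X$, and it meets $J(x)$ only in $b'$. It therefore contains a window with right end $b'$, contrary to the choice of $b$. This proves \eqref{c:far}.
\medskip

At most $2\ell-2$ of the sets $J(x)$ contain a number less than $\ell$ or greater than $t-\ell$. By \eqref{c:far}, we have $|R(h_0)|\geq4\ell-2-(2\ell-2)-(\ell-1)>\ell$, and the same holds at every vertex of $H$.

If two vertices conflict and the even path of $H$ between them has length $m$, then $G$ has an odd hole of length $m+3$. So $2\leq m\leq\ell-4$ or $m=t-3$. As $m$ is even, each vertex of $H$ conflicts with at most $\ell-2$ others. Pairwise non-adjacent rays can now be chosen greedily.
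\end{proof}

\section{Final steps}\label{sec:end}

To apply Theorem~\ref{thm:rays}, we need long holes. The first of our two lemmas is a standard argument; see \cite{aravind} for related results on graphs of girth five.

\begin{lemma}\label{lem:long}
A graph of girth at least five and minimum degree at least $d\geq2$ has a hole of length at least $d+3$.
\end{lemma}

\begin{proof}
Let $p_0\dd\cdots\dd p_n$ be a longest induced path. Each neighbor $x\neq p_1$ of $p_0$ is adjacent to some $p_m$ with $m\geq1$. The least such $m$ is at least three, and is different for different $x$. So for some $x$ it is at least $d+1$, and $x\dd p_0\dd\cdots\dd p_m\dd x$ is the required hole.
\end{proof}

Scott and Seymour \cite{SS} proved that triangle-free graphs of large chromatic number have long odd holes. For girth five there is a short proof with a much smaller bound.

\begin{lemma}\label{lem:longodd}
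Let $\ell\geq5$ be an integer, and let $G$ be a graph of girth at least five with no odd hole of length at least $\ell$. Then $\chi(G)\leq50\,\ell\log\ell$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Let $L_r$ be the set of vertices at distance $r$ from a fixed vertex. Then $\chi(G)\leq2\max_r\chi(L_r)$, and $L_0,L_1$ are stable. Fix $r\geq2$. For $v\in L_r$, call its neighbors in $L_{r-1}$ its \emph{parents}, and let $m(v)\geq1$ be their number. Partition $L_r$ into classes: one class consists of the vertices with $m(v)>3\ell$, and the other vertices are classified by the value of $\lfloor\log m(v)\rfloor$. There are at most $\log\ell+4$ classes, and $18\ell(\log\ell+4)\leq50\,\ell\log\ell$. So it suffices to show that each class is $9\ell$-colorable. Suppose not. Then some class has a non-bipartite induced subgraph $F$ of minimum degree at least $9\ell$.

\clm{\label{c:extend}Let $T\subseteq V(G)$ with $|T|\leq3\ell$, and let $y\in T\cap F$. Then there is a vertex $v\in F\setminus T$ such that $N(v)\cap T=\{y\}$ and some parent of $v$ has no neighbor in $T\cap F$.}

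Each vertex of $T\setminus\{y\}$ is equal or adjacent to at most one neighbor of $y$. So the set $W$ of vertices $v\in F\setminus T$ with $N(v)\cap T=\{y\}$ has size at least $6\ell$. If the vertices of $F$ have more than $3\ell$ parents, then any $v\in W$ will do, since each vertex of $T\cap F$ shares at most one parent with $v$. Otherwise, there is an $i$ such that $2^i\leq m(v)<2^{i+1}$ for all $v\in F$. No two vertices of $W$ share a parent, because they are both adjacent to $y$. So the vertices of $W$ have at least $6\ell\cdot2^i$ parents in total, while those of $T\cap F$ have fewer than $3\ell\cdot2^{i+1}$. This proves \eqref{c:extend}.
\medskip

Let $C$ be a shortest odd cycle of $F$. It is a hole, so $|C|<\ell$. Choose distinct non-adjacent $h,h'\in C$. Apply \eqref{c:extend} to $C$ and $h$ to obtain a vertex $v$ with a parent $p$. Put $v_0=h'$. For $j=1,\ldots,\ell$, apply \eqref{c:extend} to $C\cup\{v,p,v_1,\ldots,v_{j-1}\}$ and $v_{j-1}$ to obtain a vertex $v_j$. Let $p'$ be the parent of $v_\ell$ given by the last application.

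Let $Q$ be a shortest path from $p$ to $p'$ whose interior lies in $L_0\cup\cdots\cup L_{r-2}$. This interior is anticomplete to $F$. Hence $h\dd v\dd p\dd Q\dd p'\dd v_\ell\dd\cdots\dd v_1\dd h'$ is an induced path, and it forms a hole with each of the two paths of $C$ between $h$ and $h'$. Both holes have length greater than $\ell$, and one of them is odd, a contradiction.
\end{proof}

We can now deduce the two bounds stated in the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:four} and~\ref{thm:main}]
Let $G$ be triangle-free and $4$-sunspot-free. Passing to an induced subgraph with the same chromatic number, we may assume that $G$ is critical. Then $G$ has minimum degree at least $\chi(G)-1$, and by Theorem~\ref{thm:girth} it has girth at least five.

If $\chi(G)\geq5$, then Theorem~\ref{thm:rays}(a) gives an induced $t$-sun with $t\geq5$ odd. This proves Theorem~\ref{thm:four}, and also Theorem~\ref{thm:main}(a) for $\ell=5$.

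If $\ell\geq6$ and $\chi(G)>2\ell-6$, then $G$ has minimum degree at least $2\ell-6$. By Lemma~\ref{lem:long}, it has a hole of length at least $\ell$. By Theorem~\ref{thm:rays}(b), it has an induced $t$-sun with $t\geq\ell$. This proves Theorem~\ref{thm:main}(a).

Finally, if $\ell\geq5$ and $\chi(G)>50\,\ell\log\ell$, then $G$ has minimum degree at least $4\ell$. By Lemma~\ref{lem:longodd}, it has an odd hole of length at least $\ell$. By Theorem~\ref{thm:rays}(c), it has an induced $t$-sun with $t\geq\ell$ odd. This proves Theorem~\ref{thm:main}(b).
\end{proof}

\end{document}
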